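\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\M}{\mathbf M}
\newcommand{\lab}{{\vec\lambda}}
\newcommand{\muv}{{\vec\mu}}
\newcommand{\nuv}{{\vec\nu}}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\C}{\mathcal C}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\fmaj}{fmaj}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Frob}{Frob}

\title{Colored-Descent Representations of the Specht Quotients\\ for the Groups $G(r,p,n)$}
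\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The coinvariant algebra of $G(r,p,n)$ belongs to a family of algebras indexed by $r$-partitions, the quotients of the polynomial ring by annihilators of Specht polynomials. We give a colored descent basis of every member of this family and decompose all its colored-descent representations into irreducibles. The multiplicities count standard tableaux subject to a dominance condition on one further statistic, their type. This extends the theorems of Bagno--Biagioli and of Meyer. The graded multiplicities are the Kostka--Shoji polynomials, for which we obtain a positive tableau formula. As an application we determine the graded module attached to any orbit of $G(r,1,n)$.
\end{abstract}

\section{Introduction}

Let $W$ be a finite complex reflection group acting on $\CC[\x]=\CC[x_1,\dots,x_n]$. Its \emph{coinvariant algebra} $\CC[\x]_W$ is the quotient of $\CC[\x]$ by the invariants of positive degree. By a theorem of Steinberg, it is also the quotient by all differential operators that kill the Jacobian of the basic invariants. The Jacobian spans the lowest-degree copy of a linear character, and one may replace it by the lowest-degree copy of another irreducible representation. For $S_n$ this gives the Garsia--Procesi rings \cite{BG,GP}. For the wreath product $G(r,1,n)$ it gives an algebra $R^\muv$ for each $r$-partition $\muv$ of $n$. We call these algebras \emph{Specht quotients}. The coinvariant algebra of $G(r,p,n)$ is the one for which $\muv$ is a single column of color $r/p-1$.

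Filtering monomials by their exponent partitions breaks the coinvariant algebra into \emph{descent representations}. Adin, Brenti and Roichman \cite{ABR} decomposed them for $S_n$ and $B_n$. Bagno and Biagioli \cite{BB} did so for all $G(r,p,n)$: the multiplicities count $n$-orbital standard tableaux with prescribed descents and colors. Caselli \cite{Ca} carried their theorem over to projective reflection groups, and Meyer \cite{Me} to the generalized coinvariant algebras of Chan and Rhoades \cite{CR}. These results all concern a single column. For several columns and $r=1$, descent bases were found by Carlsson and Chou \cite{CC}, Hanada \cite{Ha}, and Chou and Hanada \cite{CH}.

Our aim is to treat every $r$, $p$ and $\muv$. We attach to a standard $r$-tableau $T$ an $r$-partition $\type(T)$, computed by a greedy algorithm. We prove that the Bagno--Biagioli rule holds in $R^\muv$ once one keeps only the tableaux with
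\[\type(T)\unrhd\muv .\]
We also allow $|\muv|<n$, so that Meyer's theorem is included.

The paper is arranged as follows. Section~\ref{s-alg} defines the algebras and Section~\ref{s-type} the type. In Section~\ref{s-minors} we find the leading monomials of certain products of minors, which is the main step. Section~\ref{s-frob} identifies the graded multiplicities of $R^\muv$ with Kostka--Shoji polynomials (Theorem~\ref{frob}). The colored descent basis is given in Section~\ref{s-basis}. The decomposition into irreducibles (Theorem~\ref{main}) is proved in Section~\ref{s-main}, and a positive formula for all Kostka--Shoji polynomials follows (Corollary~\ref{KS}). Section~\ref{s-orbits} applies the results to orbits. It also shows that the decomposition can fail if one starts from a single constituent of a Specht module that splits over $G(r,p,n)$.

Several parts have precedents. We claim no novelty for $r=1$, where the formula for Kostka--Foulkes polynomials by catabolizability type is due to Lascoux \cite{La}. Our unions of paths extend the shuffles of \cite{CC}, and our greedy algorithm is modeled on Blasiak's description of that type \cite{Bl}. Section~\ref{s-minors} uses Kashiwara's string argument \cite{Kas}; Demazure crystals were applied to catabolism in \cite{BMP}. For $r=2$, Theorem~\ref{frob} was conjectured by Shoji \cite{Sh1} and proved geometrically by Kato \cite{Kat}. Orr and Shimozono conjectured a tableau rule for Kostka--Shoji polynomials \cite{OS1} and proved formulas in special cases \cite{OS2}. We have not compared their rule with ours.

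\section{Specht Quotients for $G(r,p,n)$}\label{s-alg}

Let $p\mid r$ and $d:=r/p$. The group $G:=G(r,1,n)$ acts on $\CC[\x]$ by permuting the variables and multiplying them by $r^{\rm th}$ roots of unity. Its subgroup $H:=G(r,p,n)$ consists of the elements for which the product of these roots has $d^{\rm th}$ power $1$.

An \emph{$r$-partition} is a tuple $\muv=(\mu^0,\dots,\mu^{r-1})$ of partitions. The cells and columns of $\mu^c$ have \emph{color} $c$, and a cell in row $i$ of $\mu^c$ has \emph{position} $c+r(i-1)$. Let $m_j(\muv)$ be the number of cells of position $j$, and put $b(\muv):=\sum_j j\,m_j(\muv)$. We write $\nuv\unrhd\muv$ if
\[m_0(\nuv)+\dots+m_j(\nuv)\ \ge\ m_0(\muv)+\dots+m_j(\muv)\qquad\text{for all }j\ge0 .\]
Here the sizes of $\nuv$ and $\muv$ may differ. On ordinary partitions of a fixed integer, $\unrhd$ is the dominance order.

Let $|\muv|\le n$, and let $s\ge1$ be an integer larger than all positions of $\muv$. Number the cells of $\muv$ by $1,\dots,|\muv|$, and set
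\[F_{\muv,s}:=\prod_{B}\Big(\prod_{i\in B}x_i^{c(B)}\prod_{\substack{i,j\in B\\ i<j}}(x_i^r-x_j^r)\Big)\cdot\prod_{i>|\muv|}x_i^{s-1},\]
where $B$ runs over the columns and $c(B)$ is the color of $B$. \emph{Contraction} by $\x^\beta$ sends $\x^\alpha$ to $\x^{\alpha-\beta}$, read as $0$ if some exponent is negative.

\begin{defn}
Let $\HH^{\muv,s}$ be the span of all contractions of all $S_n$-translates of $F_{\muv,s}$. Let $I^{\muv,s}$ be the ideal of polynomials that contract all these translates to $0$. The \emph{Specht quotient} is $R^{\muv,s}:=\CC[\x]/I^{\muv,s}$. If $|\muv|=n$, then $s$ plays no role and we omit it.
\end{defn}

All monomials of $F_{\muv,s}$ have the same multiset of exponents, so differentiation gives the same ideal as contraction. Give $\CC[\x]$ the $G$-invariant Hermitian form in which the monomials are orthonormal. Then $I^{\muv,s}$ is the orthogonal complement of the $G$-stable space $\HH^{\muv,s}$. Hence $R^{\muv,s}\cong\HH^{\muv,s}$ as graded $G$-modules.

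We recall the representation theory of $G$ and $H$ (see \cite{Ste} and \cite[Section 5]{BB}). For $|\lab|=n$, the translates of $F_\lab$ span the irreducible $G$-module $V(\lab)$. It is induced from the product of the Specht modules of shapes $\lambda^c$, with the diagonal matrices of the $c^{\rm th}$ factor acting by $\det^c$. It occurs exactly once in the degree $b(\lab)$ part of $\CC[\x]$. Let $[\lab]$ be the orbit of $\lab$ under cyclic shifts of the components by multiples of $d$. The restriction of $V(\lab)$ to $H$ depends only on $[\lab]$ and is multiplicity free. Its constituents are denoted $V([\lab],\delta)$, and different orbits have no constituent in common. So for any $G$-module $U$,
\begin{equation}\label{clifford}
[U:V([\lab],\delta)]_H=\sum_{\nuv\in[\lab]}[U:V(\nuv)]_G .
\end{equation}

\begin{exa}\label{examples}
(a) Let $|\muv|=n$, and suppose that some column has color less than $d$. Then $(x_1\cdots x_n)^d$ kills $F_\muv$. So does $\sum_i x_i^{rj}$ for $j\ge1$, because each column factor has the least possible degree for an alternating polynomial of its color. Thus $R^\muv$ is a quotient of $\CC[\x]_H$. For a single column of color $d-1$, the polynomial $F_\muv$ is the Jacobian of $H$, and $R^\muv=\CC[\x]_H$.

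(b) For $r=1$, the $R^{\muv,s}$ are Griffin's $\Delta$-Springer rings \cite{RYZ}. Substituting $x_i^r$ for $x_i$ in the ideal for a single column of length $k$, with $s=k$, gives the algebra $S_{n,k}$ of \cite{CR,Me}. It is the Specht quotient for one column of length $k$ and color $r-1$, with $s=kr$.
\end{exa}

\section{The Type of a Tableau}\label{s-type}

A \emph{letter} is a nonnegative integer. Given $N\ge1$, a \emph{path} is a sequence of letters $(u_1,\dots,u_k)$ with
\[u_{i+1}<u_i+N\qquad(1\le i<k).\]
In this section $N=r\ell$. We write the letter $j\ell+a-1$, where $1\le a\le\ell$, as $(j,a)$, and call $j$ its \emph{level} and $a$ its \emph{label}. Thus $(j',a')$ may follow $(j,a)$ exactly when $(j',a')<(j+r,a)$ lexicographically. This does not depend on $\ell$.

Let $\pi$ be a finite multiset of letters, and let $\kappa(\pi)$ be the decreasing list of its levels. A \emph{packing} of $\pi$ is a family of disjoint paths in $\pi$, each with a color $c\in[0,r-1]$ that is at least the level of its first letter. It need not use all of $\pi$. The $i^{\rm th}$ letter of a path of color $c$ has \emph{position} $c+r(i-1)$, which is at least its level. The \emph{shape} of the packing is the $r$-partition with one column for each path, of the same length and color.

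\begin{defn}
The \emph{greedy packing} of $\pi$ is built as follows. Every letter of level $c<r$ starts a path of color $c$. As long as some path can be extended by an unused letter, choose such a path whose last letter has the least position, and extend it by the largest possible unused letter. The resulting shape is $\type(\pi)$.
\end{defn}

The next lemma shows in particular that the type does not depend on how ties are broken.

\begin{lem}\label{greedy}
If $\pi$ has a packing of shape $\muv$, then $\type(\pi)\unrhd\muv$.
\end{lem}
\begin{proof}
We modify the given packing so that, at each stage of the algorithm, its paths are extensions of the greedy paths. Its shape will only go up in the order $\unrhd$.

First cut each path before every letter of level less than $r$, and add the unused letters of level less than $r$ as one-letter paths. Color each path by the level of its first letter. No position increases.

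Suppose the algorithm now appends $v$ to a path ending in $u$. In our packing, $u$ is followed by a possibly empty sequence $A=(a_1,\dots,a_g)$, and $a_1\le v$ if $g>0$. There are three cases.

If the packing does not use $v$, put $v$ in place of $a_1$, or after $u$ if $g=0$.

If $v$ lies in $A$, reorder $A$: first $v$, then the other letters $\ge v$ in increasing order, then the rest in decreasing order. This is a path, since $A$ started at or below $v$ and could not jump over a gap of size $N$ or more.

Otherwise $v$ begins a final segment $B=(b_1,\dots,b_h)$ of another path. The corresponding greedy path can be extended, so the position of $v$ is at least $r$ more than that of $u$. Replace $A$ by the termwise maximum of $A$ and $B$, of length $\max(g,h)$. Replace $B$ by the termwise minimum, of length $\min(g,h)$. The path inequalities are preserved, and $v$ now follows $u$. If $h\le g$ the shape is unchanged, and if $h>g$ then $h-g$ positions weakly decrease.

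When the algorithm stops, no greedy path can be extended, so the two packings coincide.
\end{proof}

A \emph{reverse tableau} $\T$ of shape $\lab$ is a filling by nonnegative integers, weakly decreasing along rows and strictly decreasing down columns, in which the entries of $\lambda^c$ are congruent to $c$ modulo $r$. An entry $j$ in row $a$ of its component gives the letter $(j,a)$. We call the multiset of these letters $\pi(\T)$, and put $\type(\T):=\type(\pi(\T))$.

For standard tableaux we follow \cite{BB}. Let $T\in{\rm SYT}(\lab)$, let $c_i$ be the color of the cell of $i$, and let $\Col(T):=(c_1,\dots,c_n)$. We have $i\in\Des(T)$ if $c_i<c_{i+1}$, or if $c_i=c_{i+1}$ and $i+1$ is in a lower row than $i$. Put
\[f_i(T):=r\,|\{j\in\Des(T):j\ge i\}|+c_i,\qquad \fmaj(T):=\sum_i f_i(T).\]
The set ${\rm OSYT}_n[\lab]$ of \emph{$n$-orbital} tableaux consists of the standard tableaux with shape in $[\lab]$ and $c_n<d$. Replacing each $i$ by $f_i(T)$ gives a reverse tableau $f(T)$. We define $\type(T):=\type(f(T))$.

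\begin{lem}\label{standard}
The map $T\mapsto f(T)$ is a bijection from ${\rm SYT}(\lab)$ onto the set of reverse tableaux of shape $\lab$ whose letters, in increasing order, form a path starting at a level less than $r$.
\end{lem}
\begin{proof}
Given $\T$, with entries $\kappa_1\ge\dots\ge\kappa_n$, number its cells in this order, going from left to right among equal entries. This gives a standard tableau $T$, and it recovers $T$ from $f(T)$. Equal entries form a horizontal strip, so the letters $u_1,\dots,u_n$ of the cells weakly decrease.

If $c_i\ne c_{i+1}$, then $u_i<u_{i+1}+N$ means $0<\kappa_i-\kappa_{i+1}<r$. If $c_i=c_{i+1}$, it means that either $\kappa_i=\kappa_{i+1}$, in which case $i\notin\Des(T)$, or $\kappa_i=\kappa_{i+1}+r$ and $i\in\Des(T)$. In both cases it is equivalent to $\kappa_i-\kappa_{i+1}=f_i(T)-f_{i+1}(T)$. Finally, $\kappa_n<r$ is equivalent to $\kappa_n=f_n(T)$.
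\end{proof}

\begin{exa}
Let $r=3$ and $T=\left(\begin{smallmatrix}1&3\\5\end{smallmatrix}\,,\ 4\,,\ 2\right)$. Then $\Des(T)=\{1,3\}$, and the letters are $(0,2)$, $(1,1)$, $(3,1)$, $(5,1)$, $(6,1)$. The greedy packing consists of the path $(0,2),(3,1),(5,1),(6,1)$ of color $0$ and the path $(1,1)$ of color $1$. So $\type(T)=((1^4),(1),\emptyset)$.
\end{exa}

\section{Products of Periodic Minors}\label{s-minors}

In this section $N\ge1$ is arbitrary. We work in $\CC[y_0,y_1,\dots]$, with $y_u:=0$ for $u<0$, and write $\y^\pi:=\prod_{u\in\pi}y_u$. Give $y_{Nj+v}$, where $0\le v<N$, the weight $Q^jz_v$. We write $\ch$ for the weight generating function of a space or of a set of multisets.

For $M\ge1$ let $k:=\lceil M/N\rceil$, and let $C_M$ be the span of the determinants
\begin{equation}\label{minor}
\det\big(y_{v_j-N(k-i)}\big)_{i,j=1}^k,\qquad v_1,\dots,v_k<M .
\end{equation}
An \emph{$M$-path} is a path of length $k$ with $u_1<M-N(k-1)$. All its letters are less than $M$. Let $\M=(M_1,\dots,M_h)$ be positive integers, and let $K,l\ge0$ with $K\ge M_i$ for all $i$. Put
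\[W(\M;K,l):=C_{M_1}\cdots C_{M_h}\cdot{\rm span}(y_0,\dots,y_{K-1})^l .\]
Let $\A(\M;K,l)$ be the set of multisets that can be split into an $M_i$-path for each $i$ and $l$ \emph{free} letters less than $K$.

To an $M$-path we attach the minor \eqref{minor} with $v_j=u_j+N(k-j)$. Then $M>v_1>\dots>v_k$, and the diagonal term is $y_{u_1}\cdots y_{u_k}$. For each $\pi\in\A(\M;K,l)$ choose one splitting. Let $P_\pi\in W(\M;K,l)$ be the product of the minors of its paths and the variables of its free letters. Put $\|\pi\|:=\sum_{u\in\pi}u^2$.

\begin{lem}\label{triang}
The polynomial $P_\pi-\y^\pi$ is a combination of monomials $\y^{\pi'}$ with $\|\pi'\|>\|\pi\|$. In particular the $P_\pi$ are linearly independent. If $N=r\ell$, these monomials also satisfy $\kappa(\pi')\unrhd\kappa(\pi)$.
\end{lem}
\begin{proof}
Both comparisons are preserved by unions of multisets, so it suffices to treat one minor. Every term is reached from the diagonal one by steps that replace two indices $(v-g,\,v'-g')$ by $(v-g',\,v'-g)$. Here $v>v'$, and $g>g'$ are multiples of $N$. Such a step keeps the sum of the two indices and moves them strictly apart. It also keeps the sum of their levels and moves these weakly apart.
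\end{proof}

We use the usual bracketing operators. Fix $0\le v\le N-2$. List the letters $Nj+v+1$ and $Nj+v$ of $\pi$ in decreasing order, writing ``)'' for the former and ``('' for the latter. We call $j$ the \emph{block} of such a letter. After matching parentheses, the unmatched ones read $)\cdots)(\cdots($. The operator $\tilde e_v$ subtracts $1$ from the letter of the last unmatched ``)'', and $\tilde f_v$ adds $1$ to the letter of the first unmatched ``(''. They preserve the matching and divide the multisets into \emph{strings}.

\begin{lem}\label{closed}
If none of $M_1,\dots,M_h,K$ is congruent to $v+1$ modulo $N$, then $\A(\M;K,l)$ is a union of strings.
\end{lem}
\begin{proof}
Fix a splitting of $\pi$. Suppose that $\tilde e_v$ lowers the letter $u$. Since a copy of $u$ is unmatched, $u$ occurs more often in $\pi$ than $u+N-1$. So some copy of $u$ is not immediately followed by $u+N-1$ in a path. Lowering that copy preserves all inequalities.

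Suppose that $\tilde f_v$ raises $u$. Then $u$ occurs more often than $u-N+1$, and we raise a copy that is not immediately preceded by $u-N+1$. If this copy is free or starts a path, its upper bound still holds, because that bound is not congruent to $u+1$.
\end{proof}

Let $\sigma_i$ exchange $z_i$ and $z_{i+1}$, and define
\[\mathsf D_i\,g:=\frac{z_{i+1}\,g-z_i\,\sigma_ig}{z_{i+1}-z_i},\qquad (\Phi g)(z_0,\dots,z_{N-1}):=g(z_1,\dots,z_{N-1},Qz_0).\]
We write $\M-1$ for $(M_1-1,\dots,M_h-1)$. When $l=0$ we omit $K$ and $l$.

\begin{thm}\label{minors}
The polynomials $P_\pi$, for $\pi\in\A(\M;K,l)$, form a basis of $W(\M;K,l)$. If $N\ge2$ and no $M_i$ is congruent to $1$ modulo $N$, then
\begin{equation}\label{rec}
\ch W(\M)=\mathsf D_0\,\Phi\,\ch W(\M-1).
\end{equation}
\end{thm}
\begin{proof}
Write $W$ and $\A$ for the space and the set. By Lemma~\ref{triang}, $\ch W\ge\ch\A$ coefficientwise. We prove equality by induction on $K+\sum M_i$. The case $K=0$ is trivial.

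\smallskip
1) \emph{Some $M_i$ has the form $N(k-1)+1$.} In the first row of \eqref{minor}, the only possible nonzero entry is $y_0$, in a column with $v_j=M_i-1$. Hence
\begin{equation}\label{strip}
C_{M_i}=y_0\,C_{M_i-1},\qquad\text{where }C_0:=\CC .
\end{equation}
Likewise an $M_i$-path is the letter $0$ followed by an $(M_i-1)$-path. So we may lower $M_i$ by one, or delete it if $M_i=1$, and apply induction.

\smallskip
2) \emph{$K$ is larger than every $M_i$.} The minors do not involve $y_{K-1}$, so
\[W=\bigoplus_{i=0}^l y_{K-1}^{\,i}\,W(\M;K-1,l-i).\]
The set $\A$ decomposes in the same way, and induction applies.

\smallskip
3) \emph{Neither case holds.} Then $N\ge2$, and none of $M_1,\dots,M_h,K$ is congruent to $1$. Let $W'$ be the image of $W$ modulo $y_0$, and let $\A':=\{\pi\in\A:0\notin\pi\}$. Lowering all indices by one turns these into $W(\M-1;K-1,l)$ and $\A(\M-1;K-1,l)$, since the numbers $\lceil M_i/N\rceil$ do not change. By induction, $\ch W'=\ch\A'$. Both assertions of the theorem therefore follow from
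\begin{equation}\label{two}
\ch\A=\mathsf D_0\ch\A'\qquad\text{and}\qquad \ch W\le\mathsf D_0\ch W'.
\end{equation}

Let $\omega$ be a weight in which the exponent of $z_1$ exceeds that of $z_0$ by $m\ge0$. Put
\[\chi_\omega:=\omega\sum_{i=0}^m(z_0/z_1)^i,\qquad \omega^+:=\omega\,(z_0/z_1)^{m+1}.\]
Then $\mathsf D_0\omega=\chi_\omega$, $\mathsf D_0\omega^+=-\chi_\omega$ and $\mathsf D_0\chi_\omega=\chi_\omega$. The weights of neither form $\omega$ nor $\omega^+$ are killed by $\mathsf D_0$.

By Lemma~\ref{closed}, $\A$ is a union of strings for $v=0$. In a given string, let $\pi$ be the element with no unmatched ``('', and let $\omega$ be its weight. The string has character $\chi_\omega$. A letter $0$ is never matched, so $\pi\in\A'$. If $\pi$ has an unmatched ``)'' in block $0$, every other element of the string contains $0$. Otherwise the whole string lies in $\A'$. Thus the string contributes $\omega$ or $\chi_\omega$ to $\ch\A'$. This proves the equality in \eqref{two}.

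Define derivations by $\mathsf e\,y_{Nj+1}=y_{Nj}$ and $\mathsf f\,y_{Nj}=y_{Nj+1}$ for $j\ge0$, with all other variables sent to $0$. They generate $\mathfrak{sl}_2$. They act on the minors column by column, and they preserve $W$ because no bound is congruent to $1$. The multiplicity of $\chi_\omega$ in $\ch W$ is the dimension of $L_\omega:=W_\omega\cap\ker\mathsf f$. Moreover $\mathsf e^{m+1}:W_\omega\to W_{\omega^+}$ is surjective, with kernel $L_\omega$.

Since $\mathsf e\,y_0=0$, the operator $\mathsf e$ acts on $W'$, and $\mathsf e^{m+1}:W'_\omega\to W'_{\omega^+}$ is surjective as well. The space $L_\omega$ maps to its kernel, and this map is injective. Indeed, if $a\ge1$ and $y_0\nmid g$, then
\[\mathsf f(y_0^ag)\equiv a\,y_0^{a-1}y_1\,g\not\equiv0\pmod{y_0^a}.\]
Hence $\dim L_\omega\le\dim W'_\omega-\dim W'_{\omega^+}$. The right side is the coefficient of $\chi_\omega$ in $\mathsf D_0\ch W'$, which proves the inequality in \eqref{two}.
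\end{proof}

\section{Frobenius Formula for $R^\muv$}\label{s-frob}

Let $X_0,\dots,X_{r-1}$ be alphabets, indexed modulo $r$. Put $s_\lab:=\prod_c s_{\lambda^c}[X_c]$, and let $\Frob U:=\sum_\lab[U:V(\lab)]\,s_\lab$ for a $G$-module $U$.

Take $N=r\ell$. For $a\in\{1,\dots,\ell\}^n$, define a linear map by $\Theta_a(\x^\alpha):=\prod_i y_{(\alpha_i,a_i)}$. For a finite-dimensional $G$-submodule $U$ of $\CC[\x]$, let $\Theta U:=\sum_a\Theta_aU$. Write $W^{\muv,s}$ and $\A^{\muv,s}$ for the objects of Section~\ref{s-minors} with $K=\ell s$, with $l=n-|\muv|$, and with one entry $M=N(k-1)+\ell(c+1)$ for each column of length $k$ and color $c$. Thus $\A^{\muv,s}$ consists of the multisets of $n$ letters, all of level less than $s$, that have a packing of shape $\muv$.

\begin{lem}\label{theta}
Give $y_{(j,a)}$ the $a^{\rm th}$ variable of $X_j$ as its weight. Then the character of $\Theta U$ is $\Frob U$, evaluated in $\ell$ variables of each color. Moreover $\Theta\HH^{\muv,s}=W^{\muv,s}$.
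\end{lem}
\begin{proof}
The maps $\Theta_a$ identify $\CC[\x]\otimes_{S_n}(\CC^\ell)^{\otimes n}$ with the forms of degree $n$ in the $y_u$. They identify $U\otimes_{S_n}(\CC^\ell)^{\otimes n}$ with $\Theta U$. For $U\cong V(\lab)$, this is the tensor product of the Schur modules of shapes $\lambda^c$, by Schur--Weyl duality. The first assertion follows.

Up to sign, a column factor of $F_{\muv,s}$ is $\det(x_j^{\,c+r(i-1)})_{i,j=1}^k$. Contracting it by $\x^\beta$ and applying $\Theta_a$ gives the minor \eqref{minor} with $v_j=(c+r(k-1)-\beta_j,\,a_j)$. All letters $v_j<M$ arise in this way. A factor $x_i^{s-1}$ gives all $y_u$ with $u<K$. Multiplying these gives the second assertion.
\end{proof}

Let $\Omega[wX]:=\sum_m w^mh_m[X]$. Following \cite{OS1}, define
\[\mathsf B^c_m\,g:=[w^m]\ \Omega[wX_c]\cdot g\big|_{X_c\to X_c-1/w,\ \ X_{c+1}\to X_{c+1}+t/w}\,.\]
For $r=1$ the substitution is $X_0\to X_0+(t-1)/w$. With $m_j=m_j(\muv)$ and $L$ large, set
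\begin{equation}\label{HL}
H_\muv:=\mathsf B^0_{m_0}\mathsf B^1_{m_1}\cdots\mathsf B^L_{m_L}1=\prod_{\substack{0\le i<j\le L\\ j\equiv i+1\ ({\rm mod}\ r)}}(1-t\,\mathsf R_{ij})^{-1}\ s_{(m_0,\dots,m_L)}.
\end{equation}
Here $s_\gamma:=\prod_c s_{(\gamma_c,\gamma_{c+r},\dots)}[X_c]$ is a product of Jacobi--Trudi determinants, and the raising operator $\mathsf R_{ij}$ moves one unit from $\gamma_j$ to $\gamma_i$. The second expression results from carrying out the substitutions. Write $H_\muv=\sum_\lab K_{\lab\muv}(t)\,s_\lab$. The \emph{Kostka--Shoji polynomials} $K_{\lab\muv}(t)$ were defined in this form by Finkelberg and Ionov \cite{FI}. Shoji \cite{Sh2} proved that they equal his Kostka functions $K^-_{\lab\muv}(t)$.

\begin{thm}\label{frob}
If $|\muv|=n$, then $\sum_k t^{\,b(\muv)-k}\Frob R^\muv_k=H_\muv$, where $R^\muv_k$ is the component of degree $k$.
\end{thm}
\begin{proof}
Let $X_c$ have $\ell_c$ variables, with $\ell_0\ge1$, and let $N=\sum\ell_c$. Let $\M$ have an entry $N(k-1)+\ell_0+\dots+\ell_c$ for each column of length $k$ and color $c$. Substitute
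\begin{equation}\label{subst}
(z_0,\dots,z_{N-1})=(X_0,\,t^{-1}X_1,\dots,\,t^{1-r}X_{r-1}),\qquad Q=t^{-r}.
\end{equation}
We show that $\ch W(\M)=t^{-b(\muv)}H_\muv$. By Lemma~\ref{theta}, the theorem is the case in which all $\ell_c$ equal $n$.

We use induction on $b(\muv)+|\muv|$, the empty $r$-partition being trivial. Let $\muv^*$ be the $r$-partition with $m_j(\muv^*)=m_{j+1}$, so that $b(\muv)=b(\muv^*)+|\muv^*|$. For a variable $\xi$ of $X_0$ put
\[X^\xi:=(t\xi+X_1,\ X_2,\ \dots,\ X_{r-1},\ X_0-\xi),\]
or $X^\xi:=t\xi+X_0-\xi$ if $r=1$. Apply \eqref{rec} $\ell_0-1$ times, and then apply \eqref{strip} to the $m_0$ columns of color $0$. Since $\Phi\mathsf D_i=\mathsf D_{i+1}\Phi$ for $i\le N-3$, we get
\[\ch W(\M)=\mathsf D_0\cdots\mathsf D_{\ell_0-2}\,\Phi^{\ell_0-1}\big(z_0^{m_0}\ch W(\M^*)\big).\]
Here $\M^*$ is the list attached to $\muv^*$ and to the sizes of the alphabets $X^\xi$.

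Let $\xi=z_{\ell_0-1}$. The operator $\Phi^{\ell_0-1}$ replaces the list \eqref{subst} by $t^{-1}$ times the corresponding list for $X^\xi$. By induction and homogeneity, the $\mathsf D_i$ are therefore applied to $t^{-b(\muv)}\xi^{m_0}H_{\muv^*}[X^\xi]$. This is symmetric in the other variables of $X_0$. The usual formula for iterated divided differences now gives
\[t^{b(\muv)}\ch W(\M)=\sum_{\xi\in X_0}\frac{\xi^{m_0}\,H_{\muv^*}[X^\xi]}{\prod_{\eta\in X_0\setminus\{\xi\}}(1-\eta/\xi)}.\]
Expanding $\Omega[wX_0]$ in partial fractions shows that the right side is $\mathsf B^0_{m_0}$ applied to $H_{\muv^*}[X_1,\dots,X_{r-1},X_0]$. This is $H_\muv$.
\end{proof}

We can now prove a converse of Lemma~\ref{greedy}.

\begin{prop}\label{criterion}
A multiset $\pi$ has a packing of shape $\muv$ if and only if $\type(\pi)\unrhd\muv$.
\end{prop}
\begin{proof}
Suppose $\type(\pi)\unrhd\muv$. Keep $|\muv|$ letters of least positions in the greedy packing. They form a packing of some shape $\nuv\unrhd\muv$ with $|\nuv|=|\muv|$. So it suffices to show that $\A^\nuv\subseteq\A^\muv$, where now $n=|\muv|$.

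Consider a term $t^as_\gamma$ of \eqref{HL} with $s_\gamma=\pm s_\nuv$. Each $\mathsf R_{ij}$ lowers $\sum_h h\gamma_h$ by $j-i$, and any nontrivial straightening of the determinants lowers it further. So $a\le b(\muv)-b(\nuv)$. Equality holds exactly when $\gamma=(m_j(\nuv))_j$ and only operators $\mathsf R_{i,i+1}$ were used. Since $\nuv\unrhd\muv$, there is exactly one such term.

By Theorem~\ref{frob}, $\HH^\muv$ therefore contains $V(\nuv)$ in degree $b(\nuv)$. There is only one such copy in $\CC[\x]$, so $F_\nuv\in\HH^\muv$. Hence $\HH^\nuv\subseteq\HH^\muv$ and $W^\nuv\subseteq W^\muv$. For $\rho\in\A^\nuv$, expand $P_\rho$ in the basis of $W^\muv$ given by Theorem~\ref{minors}. Comparing the monomials of least $\|\cdot\|$ shows that $\rho\in\A^\muv$.
\end{proof}

\section{Colored Descent Basis and Representations}\label{s-basis}

From now on $\ell=n$. For $\alpha\in\NN^n$ let $\pi(\alpha):=\{(\alpha_i,\,n+1-i):1\le i\le n\}$.

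\begin{thm}\label{basis}
The monomials $\x^\alpha$ with all $\alpha_i<s$ and $\type(\pi(\alpha))\unrhd\muv$ form a basis of $R^{\muv,s}$.
\end{thm}
\begin{proof}
The map $\Theta_{(n,\dots,1)}$ identifies $\HH^{\muv,s}$ with the part of $W^{\muv,s}$ in which each label occurs once. By Theorem~\ref{minors} and Proposition~\ref{criterion}, the $P_{\pi(\alpha)}$ with $\alpha$ as in the statement form a basis of this part. By Lemma~\ref{triang}, they pair unitriangularly with the monomials $\x^\alpha$.
\end{proof}

For $R^\muv=\CC[\x]_H$ this is the colored descent basis of \cite{BB}.

Let $\kappa=(\kappa_1\ge\dots\ge\kappa_n\ge0)$. Let $J^{\unlhd}_\kappa$ be the span in $R^{\muv,s}$ of all monomials of degree $|\kappa|$ whose exponent partition is $\unlhd\,\kappa$, and define $J^\lhd_\kappa$ similarly. The \emph{colored-descent representation} indexed by $\kappa$ is
\[R^{\muv,s}_\kappa:=J^{\unlhd}_\kappa/J^{\lhd}_\kappa .\]

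\begin{thm}\label{decom}
The function $\Frob R^{\muv,s}_\kappa$ is the weight generating function of $\{\pi\in\A^{\muv,s}:\kappa(\pi)=\kappa\}$. Consequently the component of degree $k$ of $R^{\muv,s}$ is isomorphic to $\bigoplus_{|\kappa|=k}R^{\muv,s}_\kappa$.
\end{thm}
\begin{proof}
Let $\Lambda$ be a set of partitions of $k$ with at most $n$ parts that is closed downward in dominance order. Let $E_\Lambda\subseteq\CC[\x]$ be spanned by the monomials with exponent partition in $\Lambda$. The image of $E_\Lambda$ in $R^{\muv,s}$ is isomorphic to the image of the orthogonal projection $E_\Lambda\to\HH^{\muv,s}$. Hence it is isomorphic to the image $U$ of the adjoint map $\HH^{\muv,s}\to E_\Lambda$.

Now $\Theta U$ is obtained from $W^{\muv,s}$ by erasing the monomials $\y^\pi$ with $\kappa(\pi)\notin\Lambda$. By Lemma~\ref{triang}, this kills the basis elements $P_\pi$ with $\kappa(\pi)\notin\Lambda$ and leaves the others independent. So $\Frob U$ is the generating function of the $\pi\in\A^{\muv,s}$ with $\kappa(\pi)\in\Lambda$. Apply this to the sets defining $J^\unlhd_\kappa$ and $J^\lhd_\kappa$, and subtract. Summing over $\kappa$ gives the last assertion.
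\end{proof}

\section{Decomposition of $R^\muv_{\D,\C}$}\label{s-main}

For $\D\subseteq\{1,\dots,n-1\}$ and $\C=(c_1,\dots,c_n)\in[0,r-1]^n$, put $\kappa_i:=r\,|\{j\in\D:j\ge i\}|+c_i$. As in \cite{BB}, we write $R^\muv_{\D,\C}:=R^\muv_\kappa$, read as $0$ if $\kappa$ is not a partition.

\begin{thm}\label{main}
Let $V([\lab],\delta)$ be an irreducible representation of $G(r,p,n)$.
\begin{itemize}
\item[$1)$] Let $|\muv|\le n$. If $\kappa_1\ge s$, then $R^{\muv,s}_\kappa=0$. Otherwise the multiplicity of $V([\lab],\delta)$ in $R^{\muv,s}_\kappa$ is the number of reverse tableaux $\T$ with shape in $[\lab]$, entries $\kappa_1,\dots,\kappa_n$, and $\type(\T)\unrhd\muv$.
\item[$2)$] Let $|\muv|=n$. Then $R^\muv\cong\bigoplus_{\D,\C}R^\muv_{\D,\C}$, and the multiplicity of $V([\lab],\delta)$ in $R^\muv_{\D,\C}$ is the number of standard tableaux $T$ with shape in $[\lab]$ such that
\[\Des(T)=\D,\qquad \Col(T)=\C,\qquad \type(T)\unrhd\muv .\]
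If $\muv$ has a column of color less than $d$, all these tableaux lie in ${\rm OSYT}_n[\lab]$.
\end{itemize}
\end{thm}
\begin{proof}
1) By \eqref{clifford} and Theorem~\ref{decom}, we must expand the generating function of $\{\pi\in\A^{\muv,s}:\kappa(\pi)=\kappa\}$ in the $s_\lab$. This set is empty if $\kappa_1\ge s$, so assume $\kappa_1<s$.

Consider the operators $\tilde e_v,\tilde f_v$ with $\ell\nmid v+1$. They change labels but not levels. They make the set of all $\pi$ with $\kappa(\pi)=\kappa$ a crystal for $\mathfrak{gl}_\ell^{\,r}$, namely a tensor product of one-row crystals, one for each level. Each component has a unique highest element, and has character $s_\lab$ if that element has weight $\lab$ (see \cite{BS}). Since $\ell$ divides $K$ and all $M_i$, Lemma~\ref{closed} shows that our set is a union of components.

A multiset is highest when every ``)'' is matched. This says that, for each color and each $a$ and $i$, the $i^{\rm th}$ largest level with label $a+1$, if there is one, is smaller than the $i^{\rm th}$ largest level with label $a$. So the highest elements of weight $\lab$ are the $\pi(\T)$ for reverse tableaux $\T$ of shape $\lab$. By Proposition~\ref{criterion}, $\pi(\T)\in\A^{\muv,s}$ if and only if $\type(\T)\unrhd\muv$.

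2) If $\type(\T)\unrhd\muv$, then a packing of shape $\muv$ uses all of $\pi(\T)$. Its paths start below $N$ and cannot jump over a gap of size $N$ or more. So the letters of $\T$, in increasing order, form a path starting at a level less than $r$. By Lemma~\ref{standard}, $\T=f(T)$ for a unique standard $T$. The entries of $f(T)$ determine $\Des(T)$ and $\Col(T)$, and conversely. The formula now follows from 1), and the direct sum from Theorem~\ref{decom}. Finally, a path of color less than $d$ forces $c_n=f_n(T)<d$.
\end{proof}

Let $\muv$ be one column of length $n$ and color $d-1$. By Lemmas~\ref{standard} and~\ref{greedy}, every $n$-orbital tableau has type $\unrhd\,\muv$. So part 2) reduces to \cite[Theorem 10.5]{BB}. For the data of Example~\ref{examples}(b), the condition in part 1) says that the $k$ smallest letters form a path starting at a level less than $r$. This gives Meyer's theorem for $S_{n,k}$ \cite{Me}.

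Combining Theorem~\ref{frob} with the case $p=1$ of Theorem~\ref{main}, we obtain the following formula.

\begin{cor}\label{KS}
For all $r$-partitions $\lab,\muv$ of $n$,
\[K_{\lab\muv}(t)=\sum_{\substack{T\in{\rm SYT}(\lab)\\ \type(T)\,\unrhd\,\muv}}t^{\,b(\muv)-\fmaj(T)} .\]
\end{cor}

\begin{exa}
Let $r=2$ and $\muv=((1,1),(1))$, so that $F_\muv=(x_1^2-x_2^2)x_3$. Five standard tableaux have type $\unrhd\,\muv$:
\[\begin{array}{c|ccccc}
f_1f_2f_3&000&100&110&200&210\\ \hline
\text{shape}&((3),\emptyset)&((2),(1))&((1),(2))&((2,1),\emptyset)&((1,1),(1))
\end{array}\]
One more tableau has $f_1f_2f_3=210$. Its shape is $((2),(1))$ and its type is $((1),(1,1))\ntrianglerighteq\muv$. So $R^\muv$ retains only part of this descent representation of $\CC[\x]_G$.
\end{exa}

\section{Orbits}\label{s-orbits}

For a finite set $Z\subset\CC^n$, let $I_Z$ be the ideal spanned by the top-degree forms of the polynomials vanishing on $Z$. The graded algebra $R(Z):=\CC[\x]/I_Z$ has dimension $|Z|$. Free orbits give the coinvariant algebra, and orbits of $S_n$ give the Garsia--Procesi rings \cite{GP}. We show that Theorem~\ref{main} applies to every orbit of $G$, and hence to every orbit of $H$ whose points have a zero coordinate.

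\begin{thm}\label{orbit}
Let $r\ge2$, and let $v\in\CC^n$ have $z$ zero coordinates. Suppose that the nonzero $v_i^r$ take distinct values $\omega_1,\omega_2,\dots$ with multiplicities $\nu_1\ge\nu_2\ge\cdots$. Let $\muv$ have a column of color $0$ and length $\nu'_j+1$ for each $j\le z$, and a column of color $r-1$ and length $\nu'_j$ for each $j>z$. Then $R(Gv)=R^\muv$.
\end{thm}
\begin{proof}
Choose $v'\in Gv$ whose coordinates in the $j^{\rm th}$ column have $r^{\rm th}$ powers $\omega_1,\dots,\omega_{\nu'_j}$, together with $0$ if $j\le z$. Then $F_\muv(v')\ne0$. The series $\sum_\alpha (v')^\alpha\x^\alpha$ represents evaluation at $v'$. Project it onto the colors of $F_\muv$ and antisymmetrize within each column. The result is a combination of evaluations on $Gv$, and its lowest-degree part is $F_\muv(v')F_\muv$. So the forms of degree $b(\muv)$ in $I_{Gv}$ kill $F_\muv$. Since $I_{Gv}$ is a $G$-stable homogeneous ideal, it follows that $I_{Gv}\subseteq I^\muv$.

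It remains to compare dimensions. Put $Y:=X_1+\dots+X_{r-1}$ and $X:=X_0+Y$. We claim that
\[H_\muv|_{t=1}=h_z[X_0]\prod_i h_{\nu_i}[X].\]
By Theorem~\ref{frob}, this gives $\dim R^\muv=r^{n-z}n!/(z!\prod\nu_i!)=|Gv|$.

The claim is clear for $\nu=\emptyset$. Otherwise let $z':=\min(z,\nu_1)$ and $a:=\nu_1-z'$. The sequence $(m_j(\muv))$ begins with the $r$ terms $z,0,\dots,0,a$, and continues with the sequence attached to $z'$ and $(\nu_2,\nu_3,\dots)$. At $t=1$ the operators $\mathsf B^c_m$ commute with multiplication by symmetric functions of $X$. By induction, we need only apply the first $r$ operators to $h_{z'}[X_0]$. We have
\[g:=\mathsf B^1_0\cdots\mathsf B^{r-2}_0\mathsf B^{r-1}_a\,h_{z'}[X_0]=\sum_{i\le z'}h_i[X_0]\,h_{\nu_1-i}[Y].\]
Substitute $X_0\to X_0-1/w$ and $Y\to Y+1/w$. The sum telescopes, and the only net change is that the last term becomes $h_{z'}[X_0]\,h_a[Y+1/w]$. Since $z=z'$ or $a=0$, we obtain $\mathsf B^0_zg=h_z[X_0]\,h_{\nu_1}[X]$, as required.
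\end{proof}

One would like to include the remaining orbits of $H$, and the annihilators of single constituents $V([\muv],\delta)$ of a Specht module. In both cases the direct sum decomposition of Theorem~\ref{decom} is false in general.

\begin{exa}
Let $H=G(5,5,10)$, and let $Z$ be the orbit of $(1,\dots,1)$. Two monomials agree on $Z$ exactly when their exponent vectors differ by a constant vector modulo $5$, and different classes give independent functions. So in $R(Z)$ the monomials of least degree in a class are equal, these form a basis, and all other monomials vanish. The class of $\beta=(4,2^5,0^4)$ has least degree $14$, attained only by $\beta$ and $\beta'=(2,0^5,3^4)$. The exponent partitions $(4,2^5)$ and $(3^4,2)$ are incomparable. So the element $\x^\beta=\x^{\beta'}$ survives in two descent representations, and
\[\sum_{|\kappa|=14}\dim R(Z)_\kappa>\dim R(Z)_{14}.\]

Next, for each rearrangement $\alpha$ of $(0^2,1^2,2^2,3^2,4^2)$, add up the five monomials of least degree in the class of $\alpha$. These sums span one of the five $H$-constituents of $V((2),(2),(2),(2),(2))$. Its annihilator contains $I_Z$. It does not contain $\x^\beta$, which divides some $\x^\alpha$. So the quotient by this annihilator fails in the same way.
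\end{exa}

\end{document}
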